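\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[The sharp constant in Bochkarev's inequality]{The sharp constant in Bochkarev's inequality for bounded orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ be the sum of the first $n$ functions of a real orthonormal system bounded by $M$. Bochkarev's inequality says that the arithmetic mean of the norms $\|S_1\|_1,\ldots,\|S_N\|_1$ is at least $cM^{-1}\ln N$. We prove that the best constant is $c=\pi^2/(28\zeta(3))$ for every $M\geq1$. In particular, neither the trigonometric system nor the Walsh system is extremal. The lower bound follows from a sharp estimate of the $H^{1/2}$ seminorm of a real function by its $L^1$ norm and its Lipschitz constant. An asymptotically extremal system is built from square waves. As a consequence, we find the slowest possible growth of the mean displacement of a simple random walk with pairwise independent steps.
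\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
Let $\varphi_1,\varphi_2,\ldots$ be an orthonormal system on a probability space (see the books \cite{KS,Ol} for the general theory), and put $S_n=\varphi_1+\cdots+\varphi_n$. Then $\|S_n\|_2=\sqrt n$, but $\|S_n\|_1$ may be much smaller. For distinct exponentials $\varphi_k(x)=e^{2\pi i m_kx}$, $m_k\in\Z$, Littlewood's conjecture $\|S_n\|_1\geq c\ln n$ was proved by S.~V.~Konyagin \cite{Ko} and by O.~C.~McGehee, L.~Pigno and B.~Smith \cite{MPS}. Recently A.~E.~Alsalem \cite{Al1,Al2} showed that the Dirichlet kernel is extremal, so that the best constant is $4/\pi^2$.

For general systems satisfying
\begin{equation}
\|\varphi_k\|_\infty\leq M,\qquad k=1,2,\ldots,
\label{eq:M}
\end{equation}
there is no such bound for each individual $n$. Indeed, $\|S_{2^m}\|_1=1$ for the Walsh--Paley system. A.~M.~Olevskii discovered (see \cite{Ol}) that a logarithmic lower bound nevertheless holds along a subsequence. Then S.~V.~Bochkarev \cite{Bo1,Bo2} proved that it holds on average:
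\begin{equation}
\frac1N\sum_{n=1}^N\|S_n\|_1\geq \frac{c}{M}\ln N,\qquad N=1,2,\ldots,
\label{eq:Bo}
\end{equation}
with an absolute constant $c>0$. Estimates of this type were extended to biorthogonal systems by S.~Kwapie\'n and S.~J.~Szarek \cite{KwS}. They underlie the divergence theorems for Fourier series in bounded systems.

The order of growth in \eqref{eq:Bo} is correct. The cosine system shows that $c\leq4/\pi^2=0.4052\ldots$. By a result of N.~J.~Fine \cite{Fi}, the Walsh--Paley system gives the better bound $c\leq(4\ln2)^{-1}=0.3606\ldots$. To our knowledge, the best value of $c$ has not been determined before.

\medskip

{\bf 1.2.}
We find this value for real systems. Set
\begin{equation}
c_*=\frac{\pi^2}{28\zeta(3)}=0.2932\ldots,
\label{eq:c}
\end{equation}
where $\zeta$ is the Riemann zeta function. Our main result (see Theorems~\ref{lower} and~\ref{upper}) consists of two assertions.

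\smallskip

$1^0$ {\it Every real orthonormal system satisfying \eqref{eq:M} obeys inequality \eqref{eq:Bo} with $c=c_*$ for all $N$.}

$2^0$ {\it For every $M\geq1$, there is a real orthonormal system on $[0,1]$ satisfying \eqref{eq:M} and such that}
\[
\|S_n\|_1\leq (c_*+o(1))M^{-1}\ln n,\qquad n\to\infty.
\]

\smallskip

For $M=1$, the functions in $2^0$ take only the values $\pm1$. So the result can also be stated in terms of random walks with pairwise independent steps; see Corollary~\ref{walk}.

The system in $2^0$ is not claimed to be complete. For complex systems we do not find the best constant; we only show that it lies between $\pi c_*/4$ and $c_*$.

\medskip

{\bf 1.3.}
As in Bochkarev's method, we fix a point of the probability space and regard $n\mapsto S_n$ as a Lipschitz function. Instead of expanding this function over dyadic scales, we consider the translation invariant form
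\begin{equation}
Q[u]=\frac1{2\pi}\int_\R\int_\R\frac{(u(x)-u(y))^2}{(x-y)^2}\,dx\,dy .
\label{eq:Q}
\end{equation}
Assertion $1^0$ is deduced from the sharp inequality
\begin{equation}
Q[u]\leq\frac{28\zeta(3)}{\pi^3}\,\|u'\|_\infty\|u\|_1
\label{eq:GN}
\end{equation}
for real functions $u$ on the line.

To prove \eqref{eq:GN}, we cut the line at the zeros of $u$. Each interval where $u$ keeps its sign then gives a separate model problem. This step is the comparison of the restricted and the spectral fractional Laplacians; see R.~Musina and A.~I.~Nazarov \cite{MN}. A related reduction to single intervals, based on reflection positivity, was used by A.~Giuliani and S.~M\"uller \cite{GM} for another variational problem involving sawtooth functions and the $H^{1/2}$ norm. The model form is the sum of $Q$ and of a remainder whose kernel is positive and has singularities of Carleman type $(x+y)^{-2}$ at the end points. We show that the tent function is extremal for each of these two terms.

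Thus $n\mapsto S_n$ should look like a triangle wave. In the proof of $2^0$ we superpose such waves with all heights. The difficulty is to make their increments exactly orthonormal while keeping the oscillations centred at zero.

\medskip

{\bf 1.4.}
The reduction to an interval is carried out in Section~2, and the model problem is solved in Section~3. Section~4, which is independent of the two preceding sections, contains the construction of model sequences. The main results are stated and proved in Section~5. Some consequences are collected in Section~6.

\section{Reduction to an interval}

Here we estimate the form $Q$ by a sum of model forms and compute the difference between a model form and $Q$. All functions in this and the next section are real. Piecewise linear functions are supposed to be continuous and to have finitely many pieces.

\medskip

{\bf 2.1.}
Put $\hat u(\xi)=\int u(x)e^{-ix\xi}dx$. For Lipschitz functions $u$ with compact support, form \eqref{eq:Q} has the standard representations
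\begin{equation}
Q[u]=\frac1{2\pi}\int_\R|\xi|\,|\hat u(\xi)|^2d\xi
=-\frac1\pi\int_\R\int_\R u'(x)u'(y)\ln|x-y|\,dx\,dy .
\label{eq:Qlog}
\end{equation}
Let $I=[a,a+l]$. For a Lipschitz function $u$ vanishing at the ends of $I$, we set
\begin{equation}
Q_I[u]=\frac\pi2\sum_{n=1}^\infty nb_n^2\quad\text{if}\quad
u(x)=\sum_{n=1}^\infty b_n\sin\frac{\pi n(x-a)}l,\quad x\in I.
\label{eq:QI}
\end{equation}
The next assertion is known (cf. \cite{MN}). We include its short proof.

\begin{lemma}\label{decouple}
Let $u$ be a piecewise linear function with compact support, and let $I_1,\ldots,I_r$ be the closures of the components of the set $\{u\neq0\}$. Then
\[
Q[u]\leq Q_{I_1}[u]+\cdots+Q_{I_r}[u].
\]
\end{lemma}

\begin{proof}
On each half-strip $I\times(0,\infty)$, $I=I_j$, put
\[
U(x,t)=\sum_{n=1}^\infty b_ne^{-\pi nt/l}\sin\frac{\pi n(x-a)}l ,
\]
and let $U=0$ on the rest of the upper half-plane. Since $U$ vanishes on the vertical sides of the half-strips, it belongs to the Sobolev space $H^1$ of the half-plane. Its trace is $u$, and its Dirichlet integral equals $\sum_jQ_{I_j}[u]$. For the Fourier transform of $U$ in $x$, we have
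\[
\int_0^\infty\big(|\partial_t\hat U|^2+\xi^2|\hat U|^2\big)dt
\geq-|\xi|\int_0^\infty\partial_t|\hat U|^2dt=|\xi|\,|\hat u(\xi)|^2 .
\]
It remains to integrate over $\xi$ and to use \eqref{eq:Qlog}.
\end{proof}

\medskip

{\bf 2.2.}
Let now $I=[0,1]$. Put
\[
h(t)=\frac{\pi^2}{4\sin^2(\pi t/2)}=\sum_{m\in\Z}\frac1{(t+2m)^2}
\]
and
\begin{equation}
R(x,y)=h(x+y)-h(x-y)+(x-y)^{-2},\qquad 0<x,y<1.
\label{eq:R}
\end{equation}
The singularity of $R$ on the diagonal is removable. Clearly, $R(x,y)=R(y,x)=R(1-x,1-y)$.

\begin{lemma}\label{repr}
We have $R(x,y)\geq1$. If $u\geq0$ is a Lipschitz function on $\R$ supported in $[0,1]$, then
\begin{equation}
Q_{[0,1]}[u]=Q[u]+\frac1\pi\int_0^1\int_0^1R(x,y)u(x)u(y)\,dx\,dy.
\label{eq:repr}
\end{equation}
\end{lemma}

\begin{proof}
The function $h(t)-t^{-2}$ is even and convex on $[-1,1]$. So it does not exceed its value $\pi^2/4-1$ at $t=1$. Since $h(x+y)\geq\pi^2/4$, we get $R\geq1$.

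The coefficients in \eqref{eq:QI} equal $b_n=2(\pi n)^{-1}\int_0^1u'(x)\cos\pi nx\,dx$. Using the expansion $\sum_{n\geq1}n^{-1}\cos nt=-\ln|2\sin(t/2)|$, which converges in $L^2$, we find that
\[
Q_{[0,1]}[u]-Q[u]=\frac1\pi\int_0^1\int_0^1u'(x)u'(y)L(x,y)\,dx\,dy
\]
where
\[
L(x,y)=-\ln\Big|\frac{4\sin(\pi(x-y)/2)\,\sin(\pi(x+y)/2)}{x-y}\Big|.
\]
The function $L$ is integrable and smooth in the open square, and $\partial_x\partial_yL=R$. Integration by parts gives \eqref{eq:repr} for the functions $(u-\varepsilon)_+$, which vanish near $0$ and $1$. Then we let $\varepsilon\to0$, using dominated convergence in the integral with $L$ and monotone convergence in the integral with $R$.
\end{proof}

\section{The model problem}

In this section we show that the tent function
\[
T(x)=\min(x,1-x),\qquad 0\leq x\leq1,
\]
extended by zero, is extremal for both terms in the right-hand side of \eqref{eq:repr}.

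\medskip

{\bf 3.1.}
The first term is estimated by means of level sets.

\begin{lemma}\label{free}
If $u\geq0$ is a Lipschitz function with compact support and $\|u'\|_\infty\leq1$, then
\[
Q[u]\leq\frac{4\ln2}\pi\|u\|_1 .
\]
Equality holds for $u=T$.
\end{lemma}

\begin{proof}
If $u(x)>u(y)$, then $(u(x)-u(y))^2=2\int_{u(y)}^{u(x)}(u(x)-t)\,dt$. Hence
\[
Q[u]=\frac2\pi\int_0^\infty dt\int_{\{u>t\}}(u(x)-t)\Big(\int_{\{u\leq t\}}\frac{dy}{(x-y)^2}\Big)dx .
\]
Let $(a,b)$ be a component of the set $\{u>t\}$. On this interval we have $u(x)-t\leq\min(x-a,b-x)$. Its contribution to the integral over $x$ is therefore at most
\[
\int_a^b\min(x-a,b-x)\Big(\frac1{x-a}+\frac1{b-x}\Big)dx=2(b-a)\ln2 .
\]
Summing over the components and integrating over $t$, we obtain the estimate. For $u=T$ all these inequalities are equalities.
\end{proof}

\medskip

{\bf 3.2.}
For the second term we need the function
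\begin{equation}
G(x)=2\int_{\{y\in(0,1):\,T(y)<T(x)\}}(R(x,y)-1)\,T(y)\,dy,\qquad 0<x<1.
\label{eq:G}
\end{equation}

\begin{lemma}\label{osc}
For all $x,x'\in(0,1)$, we have $|G(x)-G(x')|\leq1/4$.
\end{lemma}

\begin{proof}
Since $G(1-x)=G(x)$, we may suppose that $0<x\leq1/2$. Then
\begin{equation}
G(x)=2\int_0^xy\,\big(R(x,y)+R(x,1-y)-2\big)dy .
\label{eq:G1}
\end{equation}
Put
\[
\beta(s)=\sum_{m=0}^\infty\frac{(-1)^m}{(s+m)^2}=\int_0^\infty\frac{te^{-st}}{1+e^{-t}}\,dt,
\qquad \gamma(t)=\beta(2-t)-\beta(1+t).
\]
For $0<t<1$ we have
\[
h(t)-h(t+1)=\sum_{m\in\Z}\frac{(-1)^m}{(t+m)^2}=\frac1{t^2}-\frac1{(1-t)^2}+\gamma(t).
\]
Since $h$ has period $2$, it follows from \eqref{eq:R} that
\[
R(x,y)+R(x,1-y)=\frac1{(x+y)^2}+\frac1{(1-x+y)^2}+\gamma(x+y)-\gamma(x-y).
\]
Substituting this into \eqref{eq:G1}, we get $G(x)=2\ln2-1+A(x)+B(x)$, where
\[
A(x)=-2\ln(1-x)-2x-2x^2,\qquad
B(x)=2\int_0^xy\,\big(\gamma(x+y)-\gamma(x-y)\big)dy .
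\]

Let us estimate $B$. The integral representation shows that $-\beta'$ is positive and convex. So $\gamma'$ is positive and convex on $[0,1]$. The identity $\beta(s)+\beta(s+1)=s^{-2}$ gives $\gamma'(0)=\gamma'(1)=2$. Moreover,
\[
\gamma'(1/2)=32\big(3^{-3}-5^{-3}+7^{-3}-\cdots\big)=32-\pi^3<1 .
\]
Therefore
\[
0\leq\gamma'(t)\leq1+|2t-1|\leq2(1-x)+2|t-x|,
\]
whence $0\leq\gamma(x+y)-\gamma(x-y)\leq4y(1-x)+2y^2$. Thus
\[
0\leq B(x)\leq\tfrac83x^3(1-x)+x^4\leq\big(\tfrac23+\tfrac14\big)x^2\leq x^2 .
\]

Next, put $\alpha=A(1/2)=2\ln2-3/2$, so that $\alpha>-1/4$. Since $A'(x)=2x(2x-1)/(1-x)\leq0$, we have $A(x)\geq \alpha$. The Taylor series of $A$ shows that $A(x)/x^2$ increases, and so $A(x)\leq4\alpha x^2$. Altogether,
\[
\alpha\leq A(x)+B(x)\leq4x^2(\alpha+1/4)\leq \alpha+1/4 . \qedhere
\]
\end{proof}

\begin{lemma}\label{rem}
Let $\overline G=4\int_0^1T(x)G(x)\,dx$. If $0\leq u\leq T$, then
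\begin{equation}
\int_0^1\int_0^1R(x,y)u(x)u(y)\,dx\,dy\leq\big(\overline G+1/4\big)\|u\|_1 .
\label{eq:rem}
\end{equation}
Equality holds for $u=T$.
\end{lemma}

\begin{proof}
Put $m=\|u\|_1$ and note that $\|T\|_1=1/4$. We write $R=1+(R-1)$. The kernel $R-1$ is symmetric and nonnegative, and the set where $T(x)=T(y)$ has planar measure zero. So the integral of $(R-1)u(x)u(y)$ is twice its integral over the set $T(y)<T(x)$. Replacing there $u(y)$ by $T(y)$, we see that the left-hand side of \eqref{eq:rem} does not exceed
\begin{equation}
m^2+\int_0^1u(x)G(x)\,dx .
\label{eq:rem1}
\end{equation}
By antisymmetry, the integral of $u(x)u(y)(G(x)-G(y))$ is zero. Hence, by Lemma~\ref{osc},
\begin{align*}
\int_0^1u(x)\big(G(x)-\overline G\big)dx
&=4\int_0^1\int_0^1u(x)\big(T(y)-u(y)\big)\big(G(x)-G(y)\big)dx\,dy\\
&\leq m\,(1/4-m).
\end{align*}
Thus expression \eqref{eq:rem1} is at most $m(\overline G+1/4)$. For $u=T$ both steps are equalities.
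\end{proof}

\medskip

{\bf 3.3.}
Combining the two estimates, we solve the model problem.

\begin{theorem}\label{model}
Let $u$ be a Lipschitz function on a compact interval $I$. Suppose that $u$ vanishes at the ends of $I$, does not change sign and satisfies $|u'|\leq1$. Then
\[
Q_I[u]\leq\frac{28\zeta(3)}{\pi^3}\int_I|u(x)|\,dx .
\]
\end{theorem}

\begin{proof}
If $I=[a,a+l]$, then passing to the function $\pm l^{-1}u(a+lx)$ divides both sides by $l^2$. So we may suppose that $I=[0,1]$ and $u\geq0$. Then $u\leq T$. By Lemmas~\ref{repr}, \ref{free} and \ref{rem}, the ratio $Q_I[u]/\|u\|_1$ is maximal for $u=T$. The sine coefficients of $T$ are $4(\pi n)^{-2}\sin(\pi n/2)$, whence
\[
Q_I[T]=\frac8{\pi^3}\sum_{n\ {\rm odd}}\frac1{n^3}=\frac{7\zeta(3)}{\pi^3}.
\]
It remains to recall that $\|T\|_1=1/4$.
\end{proof}

\section{Model sequences}

Our aim here is to construct an almost extremal orthonormal sequence on a space of finite measure; see Theorem~\ref{seq}. It will be converted into a sequence of signs in Section~5.

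\medskip

{\bf 4.1.}
For $\ell=1,2,\ldots$, put
\[
J_\ell=\lceil\ln\ln(\ell+2)\rceil,\qquad \Lambda_\ell=2\ell J_\ell .
\]
Let $\tau$ be the word consisting of $\ell$ letters $+1$ followed by $\ell$ letters $-1$. We denote by $b^{(\ell)}$ the concatenation of the $J_\ell$ words $\tau,-\tau,\tau,\ldots$. This word has length $\Lambda_\ell$ and sum zero. Its partial sums form $J_\ell$ tents of height $\ell$ with alternating signs, and the arithmetic mean of their moduli is $\ell/2$. The reversed word equals $\pm b^{(\ell)}$.

Let $F_J(t)=J^{-1}|\sum_{j=0}^{J-1}e^{ijt}|^2$ be the Fej\'er kernel. Summing geometric progressions, we find that
\begin{equation}
w_\ell(\theta):=\frac1{\Lambda_\ell}\Big|\sum_{k=1}^{\Lambda_\ell}b^{(\ell)}_ke^{ik\theta}\Big|^2
=\frac{2\sin^4(\ell\theta/2)}{\ell\sin^2(\theta/2)}\,F_{J_\ell}(2\ell\theta+\pi).
\label{eq:w}
\end{equation}
Set
\[
W_m(\theta)=2c_*\sum_{\ell\geq m}\ell^{-2}w_\ell(\theta),\qquad 0<\theta\leq\pi .
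\]
Since $F_J\leq J$, the series converges, and $W_m\to0$ as $m\to\infty$ uniformly on every interval $[\delta,\pi]$, $\delta>0$.

\begin{lemma}\label{limit}
For every $m$, we have $W_m(\theta)\to1$ as $\theta\to0$.
\end{lemma}

\begin{proof}
Each function $w_\ell$ is $O(\theta^2)$, so it suffices to consider $m=1$. Put $\psi(x)=x^{-3}\sin^4(x/2)$, $x>0$. Then
\begin{equation}
W_1(\theta)=\frac{4c_*\theta^2}{\sin^2(\theta/2)}\,\Sigma(\theta),\qquad
\Sigma(\theta)=\theta\sum_{\ell=1}^\infty\psi(\ell\theta)F_{J_\ell}(2\ell\theta+\pi).
\label{eq:Sigma}
\end{equation}
Let $J=J_{\lceil1/\theta\rceil}$, and let $\Sigma_0(\theta)$ be the same sum with all $J_\ell$ replaced by $J$. Both $\psi$ and $\psi'$ are integrable on $(0,\infty)$. So the function $\psi(x)F_J(2x+\pi)$ has total variation $O(J^2)$, and
\[
\Sigma_0(\theta)=\int_0^\infty\psi(x)F_J(2x+\pi)\,dx+O(\theta J^2).
\]
Here $J\to\infty$ and $\theta J^2\to0$. Applying Fej\'er's theorem to the continuous function $\sum_{n\geq0}\psi(x+\pi n)$ on $[0,\pi]$, we obtain
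\[
\lim_{\theta\to0}\Sigma_0(\theta)=\pi\sum_{n=0}^\infty\psi(\pi/2+\pi n)=\frac{7\zeta(3)}{4\pi^2}=\frac1{16c_*}.
\]

It remains to compare $\Sigma$ and $\Sigma_0$. Since $\psi(x)\leq\min(x,x^{-3})$, the terms with $\ell<\theta^{-1/2}$ or $\ell>\theta^{-2}$ contribute $O(\theta J)$ to each of these sums. For all other $\ell$ and small $\theta$, we have $|J_\ell-J|\leq3$. Then $|(J_\ell F_{J_\ell})^{1/2}-(JF_J)^{1/2}|\leq3$, and hence
\[
|F_{J_\ell}-F_J|\leq CJ^{-1/2}(F_J+1).
\]
Both $\Sigma_0(\theta)$ and $\theta\sum_\ell\psi(\ell\theta)$ are bounded as $\theta\to0$. So $\Sigma(\theta)-\Sigma_0(\theta)\to0$, and the assertion follows from \eqref{eq:Sigma}.
\end{proof}

Next, we decrease the weights so that the sum stays below $1$.

\begin{lemma}\label{weights}
There exist numbers $0\leq p_\ell\leq2c_*\ell^{-2}$ and a measurable function $0\leq\rho\leq1$ such that $\rho(\theta)\to0$ as $\theta\to0$ and
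\begin{equation}
\sum_{\ell=1}^\infty p_\ell w_\ell(\theta)+\rho(\theta)+\tfrac12\sin^2(\theta/2)=1,\qquad0<\theta\leq\pi .
\label{eq:unity}
\end{equation}
\end{lemma}

\begin{proof}
Choose a decreasing sequence $0<\theta_j\leq2^{-j}$, $j\geq1$, such that $W_1\leq1+2^{-j-2}$ on $(0,\theta_j]$. Then choose $m_j$ such that $W_{m_j}\leq1/2$ on $[\theta_j,\pi]$. The function
\[
W=\sum_{j=1}^\infty2^{-j}W_{m_j}
\]
has the form $\sum p_\ell w_\ell$ with $0\leq p_\ell\leq2c_*\ell^{-2}$. By Lemma~\ref{limit} and dominated convergence, $W(\theta)\to1$ as $\theta\to0$.

If $\theta\geq\theta_1$, then $W(\theta)\leq1/2$. If $\theta_{j+1}\leq\theta<\theta_j$, then
\[
W(\theta)\leq(1-2^{-j})(1+2^{-j-2})+2^{-j-1}\leq1-2^{-j-2}\leq1-\theta/4 .
\]
In both cases the function $\rho=1-W-\frac12\sin^2(\theta/2)$ is nonnegative.
\end{proof}

\medskip

{\bf 4.2.}
Below $x=(x_k)_{k\geq1}$ is a real sequence with finite support. We write $\langle x,y\rangle=\sum_{k\geq1}x_ky_k$ and
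\[
\tilde x(\theta)=\sum_{k\geq1}x_k\cos\big((k-\tfrac12)\theta\big).
\]
Since $2\sin(\theta/2)\tilde x(\theta)=\sum_{n\geq1}(x_n-x_{n+1})\sin n\theta$, we have
\begin{equation}
\frac2\pi\int_0^\pi\tilde x^2d\theta=\sum_{k\geq1}x_k^2,\qquad
\frac2\pi\int_0^\pi\tfrac12\sin^2(\theta/2)\,\tilde x^2d\theta=\frac18\sum_{n\geq1}(x_n-x_{n+1})^2 .
\label{eq:Pars}
\end{equation}

Fix $\ell$. Divide $\Z$ into consecutive blocks of length $\Lambda_\ell$, choosing each of the $\Lambda_\ell$ possible divisions with equal probability. In every block write the word $b^{(\ell)}$ multiplied by a fair random sign. The signs are independent of each other and of the division. We obtain two random sequences from this one.

Let $X^{(\ell)}$ be obtained by keeping the blocks contained in $\{1,2,\ldots\}$ and replacing all other entries by zeros. Let $Z$ be obtained by keeping only the block containing both $0$ and $1$, with $Z=0$ if there is no such block. We fold this block and put
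\[
Y^{(\ell)}_k=\tfrac12(Z_k+Z_{1-k}),\qquad k\geq1 .
\]
The folded block still has sum zero. This is why the partial sums constructed below stay centred at zero.

\begin{lemma}\label{fold}
We have
\begin{equation}
\E\langle x,X^{(\ell)}\rangle^2+2\,\E\langle x,Y^{(\ell)}\rangle^2=\frac2\pi\int_0^\pi w_\ell\,\tilde x^2d\theta .
\label{eq:fold}
\end{equation}
Moreover,
\begin{equation}
\E\Big|\sum_{k=1}^nX^{(\ell)}_k\Big|\leq\min(\ell/2,n),\qquad
\Big|\sum_{k=1}^nY^{(\ell)}_k\Big|\leq\min(\ell,n),
\label{eq:sums}
\end{equation}
and the second sum is zero for $n\geq\Lambda_\ell$.
\end{lemma}

\begin{proof}
Extend $x$ to $\Z$ by the rule $x_{1-k}=x_k$. Then $|\sum_{k\in\Z}x_ke^{ik\theta}|=2|\tilde x(\theta)|$. By \eqref{eq:w} and the Parseval identity,
\[
\frac1{\Lambda_\ell}\sum_{t\in\Z}\Big(\sum_{k=1}^{\Lambda_\ell}b^{(\ell)}_kx_{k+t}\Big)^2=\frac4\pi\int_0^\pi w_\ell\,\tilde x^2d\theta .
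\]
Since the signs are independent, the terms with $t\geq0$ contribute $\E\langle x,X^{(\ell)}\rangle^2$ to the left-hand side. By reflection, the terms with $t\leq-\Lambda_\ell$ contribute the same amount. The remaining terms give
\[
\E\Big(\sum_{k\in\Z}x_kZ_k\Big)^2=4\,\E\langle x,Y^{(\ell)}\rangle^2 .
\]
This proves \eqref{eq:fold}.

The position of $n$ in its block is uniformly distributed. Up to a sign, the first sum in \eqref{eq:sums} is either zero or the partial sum of $b^{(\ell)}$ at this position. This gives the bound $\ell/2$. The second sum equals $\frac12\sum_{k=1-n}^nZ_k$. Up to a sign, it is half the difference of two partial sums of $b^{(\ell)}$, and it vanishes when $[1-n,n]$ contains the whole block. The bounds by $n$ are obvious.
\end{proof}

\medskip

{\bf 4.3.}
Now we realize each term of \eqref{eq:unity} on its own measure space.

\begin{theorem}\label{seq}
There exist a measure space $(\Omega,\nu)$ with $\nu(\Omega)\leq16$ and an orthonormal sequence $d_1,d_2,\ldots$ in $L^2(\nu)$, with values in $\frac14\Z\cap[-1,1]$, such that the sums $s_n=d_1+\cdots+d_n$ satisfy
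\begin{equation}
\int_\Omega|s_n|\,d\nu\leq(c_*+o(1))\ln n,\qquad n\to\infty.
\label{eq:seq}
\end{equation}
\end{theorem}

\begin{proof}
The space $\Omega$ is a disjoint union of parts of four types. On each part we define either $d_k$ or $s_n$; we always have $s_0=0$.

(a) For every $\ell$, take the probability space of subs.~4.2 with its measure multiplied by $p_\ell$, and put $d_k=X_k^{(\ell)}$.

(b) For every $\ell$, take another copy of this space with its measure multiplied by $2p_\ell$, and put $d_k=Y^{(\ell)}_k$.

(c) Take the interval $(0,\pi)$ with the measure $8\pi^{-1}\rho(\theta)d\theta$, times an auxiliary probability space. Put
\[
s_n=\frac{\sin n\theta}{4\sin(\theta/2)}+e_n .
\]
Here the first term is rounded at random to one of the two neighbouring points of $\frac14\Z$, and $e_n$ is the rounding error. For fixed $\theta$, the errors are chosen independent and with mean zero. Then $|e_n|\leq1/4$, and the variance of $e_n$ is at most $1/64$. The increments
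\[
d_k=\tfrac12\cos\big((k-\tfrac12)\theta\big)+e_k-e_{k-1},\qquad e_0=0,
\]
satisfy $|d_k|\leq1$. This part has measure at most $8$. So the integral $v_n$ of $e_n^2$ over it is at most $1/8$.

(d) Take a probability space with its measure multiplied by $1/2$. Let $s_n$, $n\geq1$, be independent symmetric variables with values in $\{0,\pm1/2\}$ such that the integral of $s_n^2$ over this part equals $1/8-v_n$.

On all parts, $d_k\in\frac14\Z\cap[-1,1]$. The total measure is at most $\pi^2c_*+8+1/2<16$.

Let us compute $\int\langle x,d\rangle^2d\nu$. By \eqref{eq:fold}, parts (a) and (b) together give
\[
\frac2\pi\int_0^\pi\sum_\ell p_\ell w_\ell\,\tilde x^2d\theta .
\]
Since $\langle x,d\rangle=\sum_{n\geq1}s_n(x_n-x_{n+1})$, parts (c) and (d) give, respectively,
\[
\frac2\pi\int_0^\pi\rho\,\tilde x^2d\theta+\sum_{n\geq1}v_n(x_n-x_{n+1})^2
\quad\text{and}\quad
\sum_{n\geq1}\big(\tfrac18-v_n\big)(x_n-x_{n+1})^2 .
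\]
By \eqref{eq:unity} and \eqref{eq:Pars}, the sum of these three expressions is $\sum x_k^2$. Hence the sequence $d_k$ is orthonormal.

It remains to check \eqref{eq:seq}. According to \eqref{eq:sums}, parts (a) contribute at most
\[
2c_*\sum_{\ell=1}^\infty\ell^{-2}\min(\ell/2,n)=c_*\ln n+O(1).
\]
In parts (b), the terms with $\ell\leq n/(2J_n)$ vanish because $\Lambda_\ell\leq n$ for such $\ell$. So these parts contribute at most
\[
4c_*\sum_{\ell>n/(2J_n)}\ell^{-2}\min(\ell,n)=O(1+\ln J_n)=o(\ln n).
\]
The contribution of part (c) is bounded by
\[
C\int_0^\pi\rho(\theta)\min(n,\theta^{-1})\,d\theta+2,
\]
which is $o(\ln n)$ because $\rho(\theta)\to0$ as $\theta\to0$. Part (d) contributes at most $1/4$.
\end{proof}

\section{Main results}

The interpolation inequality and the lower bound are proved in subs.~5.1 and~5.2. Their sharpness is established in subs.~5.3.

\medskip

{\bf 5.1.}
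Note that the constant in \eqref{eq:GN} equals $(\pi c_*)^{-1}$.

\begin{theorem}\label{GN}
Inequality \eqref{eq:GN} holds for every real Lipschitz function $u\in L^1(\R)$.
\end{theorem}

\begin{proof}
By homogeneity, we may suppose that $\|u'\|_\infty=1$. For piecewise linear functions with compact support and slopes at most $1$ in modulus, the bound $Q[u]\leq(\pi c_*)^{-1}\|u\|_1$ follows from Lemma~\ref{decouple} and Theorem~\ref{model}.

In the general case $u(x)\to0$ as $|x|\to\infty$, so that the functions $(|u|-\varepsilon)_+\sign u$ have compact support. Their piecewise linear interpolants on sufficiently fine grids give a sequence which converges to $u$ pointwise and in $L^1$, and whose slopes are at most $1$ in modulus. It remains to apply Fatou's lemma to \eqref{eq:Q}.
\end{proof}

\medskip

{\bf 5.2.}
We state the lower bound for orthogonal functions with arbitrary norms. It therefore applies also to sums $\sum a_k\varphi_k$ with real coefficients.

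\begin{theorem}\label{lower}
Let $f_1,\ldots,f_N$ be real, mutually orthogonal functions on a probability space, and suppose that $\|f_k\|_\infty\leq M$. Put $S_n=f_1+\cdots+f_n$. Then
\begin{equation}
\sum_{n=1}^N\|S_n\|_1\geq\frac{c_*}M\sum_{k=1}^N\|f_k\|_2^2\,\ln\big(4(N-k+1)\big).
\label{eq:lower}
\end{equation}
In particular, if $\|f_k\|_2=1$ for all $k$, then
\begin{equation}
\frac1N\sum_{n=1}^N\|S_n\|_1\geq\frac{c_*}M\ln\frac{4N}e>\frac{c_*}M\ln N .
\label{eq:lower1}
\end{equation}
\end{theorem}

\begin{proof}
Let $u_k$ be the piecewise linear function with compact support whose derivative equals $1$ on $(k-1,k)$, equals $-1$ on $(2N-k,2N-k+1)$ and vanishes elsewhere. By \eqref{eq:Qlog}, with $j=N-k$,
\[
Q[u_k]=\frac2\pi\int_0^1\int_0^1\big(\ln(2j+s+t)-\ln|s-t|\big)ds\,dt .
\]
Here $2j+s+t\geq(j+1)(s+t)$. The integrals of $\ln(s+t)$ and $\ln|s-t|$ over the unit square are $2\ln2-3/2$ and $-3/2$. Therefore
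\begin{equation}
Q[u_k]\geq\frac2\pi\ln\big(4(N-k+1)\big).
\label{eq:trap}
\end{equation}

For a point $\omega$ of the probability space, put $u_\omega=\sum_kf_k(\omega)u_k$. This function is supported in $[0,2N]$, is linear between consecutive integers, and satisfies $u_\omega(n)=u_\omega(2N-n)=S_n(\omega)$ for $1\leq n\leq N$. So, for almost all $\omega$,
\[
\|u_\omega'\|_\infty\leq M,\qquad\|u_\omega\|_1\leq2\sum_{n=1}^N|S_n(\omega)| .
\]
Theorem~\ref{GN} now gives
\begin{equation}
Q[u_\omega]\leq\frac{2M}{\pi c_*}\sum_{n=1}^N|S_n(\omega)| .
\label{eq:point}
\end{equation}
By orthogonality, the integral of the left-hand side over $\omega$ equals $\sum_k\|f_k\|_2^2\,Q[u_k]$. Together with \eqref{eq:trap}, this yields \eqref{eq:lower}. Estimate \eqref{eq:lower1} follows because $N!\geq(N/e)^N$.
\end{proof}

\medskip

{\bf 5.3.}
Finally, we show that the constant $c_*$ cannot be increased for any value of $M$.

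\begin{theorem}\label{upper}
For every $M\geq1$, there exists an orthonormal system $\varphi_1,\varphi_2,\ldots$ on $[0,1]$ with values in $\{0,\pm M\}$ such that
\[
\|\varphi_1+\cdots+\varphi_n\|_1\leq(c_*+o(1))M^{-1}\ln n,\qquad n\to\infty .
\]
\end{theorem}

\begin{proof}
Let first $M=1$. Take the sequence $d_j$ of Theorem~\ref{seq}. Divide the measure $\nu$ by $16$, and make it a probability measure by adding an atom on which all $d_j$ vanish. The random variables $\sigma_j=16d_j$ are even integers, $|\sigma_j|\leq16$ and $\E\sigma_i\sigma_j=16\delta_{ij}$.

Given the whole sequence $(\sigma_j)$, choose the vector $(\varphi_{16j-15},\ldots,\varphi_{16j})$ uniformly among all vectors in $\{-1,1\}^{16}$ with sum $\sigma_j$, independently for different $j$. If the indices $k$ and $l$ belong to different groups, with numbers $i$ and $j$, then
\[
\E\varphi_k\varphi_l=16^{-2}\,\E\sigma_i\sigma_j=0 .
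\]
Within one group, all the numbers $\E\varphi_k\varphi_l$, $k\neq l$, have the same value $r$. Since $16=\E\sigma_j^2=16+240r$, we have $r=0$. Thus the system $\varphi_k$ is orthonormal. By \eqref{eq:seq},
\[
\E|\varphi_1+\cdots+\varphi_n|\leq\int_\Omega|s_{\lfloor n/16\rfloor}|\,d\nu+15\leq(c_*+o(1))\ln n .
\]

For $M>1$, we multiply all these functions by $M$ and by the indicator of one independent event of probability $M^{-2}$. This preserves orthonormality and divides the $L^1$ norms by $M$. The joint distribution of the resulting sequence is a Borel probability measure on $\{0,\pm M\}^{\mathbb N}$. It is therefore an image of the Lebesgue measure on $[0,1]$, and the system can be realized on this interval.
\end{proof}

\begin{corollary}
The constant in \eqref{eq:GN} is the best possible.
\end{corollary}

Indeed, a smaller constant in \eqref{eq:GN} would give \eqref{eq:lower1} with a constant greater than $c_*$, which contradicts Theorem~\ref{upper}.

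\begin{remark}
The constant of Lemma~\ref{free}, used in place of $(\pi c_*)^{-1}$, would lead to the value $(4\ln2)^{-1}$ given by the Walsh--Paley system. So the gap between this value and $c_*$ comes exactly from the second term in \eqref{eq:repr}, which describes the interaction of tents with alternating signs.
\end{remark}

\section{Random walks, Lebesgue functions and complex systems}

{\bf 6.1.}
It is well known that sums of pairwise independent variables need not satisfy the central limit theorem; see, e.g., S.~Janson \cite{Ja}. For random signs, our results show how small the mean displacement can be.

\begin{corollary}\label{walk}
If $\varepsilon_1,\varepsilon_2,\ldots$ are pairwise independent fair signs, then
\[
\limsup_{n\to\infty}\frac{\E|\varepsilon_1+\cdots+\varepsilon_n|}{\ln n}\geq\frac{\pi^2}{28\zeta(3)} .
\]
Equality holds for some sequence in which any three signs are independent.
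\end{corollary}

\begin{proof}
The inequality follows from \eqref{eq:lower1}. To get equality, multiply the system of Theorem~\ref{upper} with $M=1$ by one independent fair sign. Then all products of one, two or three different $\varepsilon_k$ have mean zero. So any three of them are independent and fair.
\end{proof}

Three cannot be replaced by four here. In that case the fourth moment of the sum is at most $3n^2$, and the H\"older inequality gives $\E|\varepsilon_1+\cdots+\varepsilon_n|\geq\sqrt{n/3}$.

\medskip

{\bf 6.2.}
Let $\varphi_k$ be a real orthonormal system on $[0,1]$ satisfying \eqref{eq:M}, and let
\[
L_n(x)=\int_0^1\Big|\sum_{k=1}^n\varphi_k(x)\varphi_k(y)\Big|dy
\]
be its Lebesgue functions. Applying \eqref{eq:lower1} to the system $\varphi_k(x)\varphi_k(y)$ on the square, we obtain an explicit form of the theorem of \cite{Bo1}:
\[
\frac1N\sum_{n=1}^N\int_0^1L_n(x)\,dx\geq\frac{c_*}{M^2}\ln\frac{4N}e .
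\]
We do not claim that the constant is optimal for these product systems.

\medskip

{\bf 6.3.}
Suppose finally that the functions $f_k$ in Theorem~\ref{lower} are complex. Let us apply the pointwise estimate \eqref{eq:point} to the functions $\operatorname{Re}(e^{it}f_k)$ and average over $t\in[0,2\pi]$. The mean values of $(\operatorname{Re}e^{it}z)^2$ and $|\operatorname{Re}e^{it}z|$ are $|z|^2/2$ and $2|z|/\pi$. Integrating then over $\omega$, we get \eqref{eq:lower} with $\pi c_*/4$ in place of $c_*$. Hence the best constant in \eqref{eq:Bo} for complex systems lies in the interval $[\pi c_*/4,c_*]$. Its exact value is left open.

\end{document}
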